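\documentclass[11pt, oneside, reqno]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amssymb, mathrsfs, enumitem, mathtools}
\usepackage{hyperref}

\newcommand{\Gu}{G^{(0)}}
\newcommand{\cg}{\mathscr{C}_c(G)}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Sub}{Sub}
\DeclareMathOperator{\Ad}{Ad}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{introcor}[introthm]{Corollary}
\newtheorem{introquestion}{Question}
\numberwithin{equation}{section}

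\begin{document}
\title[Singular ideals for solvable or linear isotropy]{Density of algebraic singular functions for groupoids with solvable or linear isotropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the singular ideal of an amenable second-countable \'etale groupoid is the closure of its intersection with Connes' algebra whenever the isotropy groups are locally (locally finite)-by-(virtually solvable). This covers all solvable and all linear isotropy groups, and extends a theorem of Gonzales and Hume for finite-by-nilpotent isotropy. We also construct a non-amenable minimal effective ample groupoid whose complex Steinberg algebra is simple and whose reduced $C^*$-algebra is not.
\end{abstract}

\maketitle

\section*{Introduction}

The reduced $C^*$-algebra of a non-Hausdorff \'etale groupoid $G$ can contain non-zero functions that vanish on a dense set. The functions with this vanishing property form the \emph{singular ideal} $J$, which obstructs the usual simplicity criteria (\cite{CEPSS}). Singular functions in Connes' algebra $\cg$ are described by finite systems of linear equations, so it is useful to know when they determine $J$. Mart\'inez and Szak\'acs \cite{MS25} found non-amenable groupoids for which they do not. Gonzales and Hume \cite{GH} asked about the amenable case.

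\begin{introquestion}\label{q}
If $G$ is an amenable \'etale groupoid, must $J\cap\cg$ be dense in $J$?
\end{introquestion}

For second-countable $G$, they reduced this to the \emph{Density Property} of the isotropy groups, and they established that property for countable finite-by-nilpotent groups. To our knowledge this is the best result so far. The weaker implication $J\neq\{0\}\Rightarrow J\cap\cg\neq\{0\}$ was proved in \cite{Hume} when the isotropy groups are direct limits of virtually torsion-free solvable groups. The recent preprint \cite{Hume26} concerns the vanishing of $J$, and is not used here.

Let $\cS$ be the class of groups in which every finitely generated subgroup has a locally finite normal subgroup with virtually solvable quotient. It is closed under subgroups and quotients, and it contains:
\begin{itemize}
\item all virtually solvable groups, of any derived length and rank;
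\item all amenable linear groups over any field, by the Tits alternative \cite{Tits};
\item all elementary amenable groups of finite Hirsch length, by \cite{HL}, such as $A_5\wr\mathbb Z$ and the Houghton groups.
\end{itemize}

\begin{introthm}[See Theorem \ref{thm:main}]\label{A}
Let a group $\Gamma\in\cS$ act on a set $\Omega$. The kernel of the representation of $C^*(\Gamma)$ on $\ell^2(\Omega)$ is the closure of its intersection with $\C[\Gamma]$. In particular, $\Gamma$ has the Density Property.
\end{introthm}

The next result uses the collections $\cX(x)$ of subgroups of $G^x_x$ recalled in Section \ref{sec:prelim}.

\begin{introthm}[See Corollary \ref{cor:main}]\label{B}
Let $G$ be an amenable second-countable \'etale groupoid. Suppose that, for each $x\in\Gu$, each inclusion-minimal $X\in\cX(x)$ satisfies one of the following in the group $G^x_x$.
\begin{enumerate}[label=(\Roman*)]
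\item The normal closure of $X$, modulo the normal core of $X$, belongs to $\cS$.
\item $X$ has finitely many conjugates.
\end{enumerate}
Then $J\cap\cg$ is dense in $J$.
\end{introthm}

This contains all four cases of \cite[Corollary 4.17]{GH}. It also has the following consequence.

\begin{introcor}[See Corollary \ref{cor:main}]\label{C}
Question \ref{q} has a positive answer for second-countable groupoids whose isotropy groups lie in $\cS$, and in particular for those whose isotropy groups are solvable or linear.
\end{introcor}

Without amenability, linear isotropy does not even give the weaker implication above.

\begin{introthm}[See Theorem \ref{thm:example}]\label{D}
There is a second-countable, minimal, effective ample groupoid $G$, with free isotropy groups, such that $J\cap\cg=\{0\}$ and $J\neq\{0\}$. Its complex Steinberg algebra is simple, and $C^*_r(G)$ is not.
\end{introthm}

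This settles a question originating in \cite{CEPSS}, stated as Q1 in \cite{MS25} and recorded as open in \cite{AS}. It does not settle Question \ref{q}. We leave that question open for general amenable isotropy, including elementary amenable groups outside $\cS$.

The argument of \cite{GH} for finite-by-nilpotent groups reduces to finitely many minimal subgroups, using that subgroups are finitely generated. This is unavailable for solvable groups, and we work with representations instead. Section \ref{sec:prelim} collects background. Section \ref{sec:detect} shows that a failure of weak containment can be seen on a subgroup, in a representation that is finite-dimensional relative to the locally finite part. Section \ref{sec:density} excludes such a failure for permutation representations, by an induction based on B.~H.~Neumann's covering lemma. Section \ref{sec:example} proves Theorem \ref{D} and is independent of Sections \ref{sec:detect} and \ref{sec:density}.

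\section{Preliminaries}\label{sec:prelim}

\subsection{The Density Property}
We follow the groupoid conventions of \cite{GH}. Groups are discrete and representations are unitary. The set $\Sub(\Gamma)\subseteq\{0,1\}^\Gamma$ of subgroups is compact in the product topology, and $\Gamma$ acts on it by conjugation. We write $\lambda_\Omega$ for the representation on $\ell^2(\Omega)$ given by an action on $\Omega$, and $\lambda_\cX\coloneqq\bigoplus_{X\in\cX}\lambda_{\Gamma/X}$ for $\cX\subseteq\Sub(\Gamma)$.

Let $\Gamma$ be amenable and $\cX$ closed and invariant. One writes $\cX\in\mathcal D_\Gamma$ if $\C[\Gamma]\cap\ker\lambda_\cX$ is dense in $\ker\lambda_\cX\subseteq C^*(\Gamma)$. The \emph{Density Property} asks this for all such $\cX$.

For a unit $x$ of a second-countable \'etale groupoid, $\cX(x)$ is the closed invariant subset of $\Sub(G^x_x)$ consisting of the Fell limits of nets of Hausdorff units converging to $x$. We need only the following two results about groupoids.

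\begin{thm}[{\cite[Theorems 3.4 and 6.3]{GH}}]\label{thm:GH}
\leavevmode
\begin{enumerate}[label=(\roman*)]
\item If $G$ is amenable and second-countable, then $J\cap\cg$ is dense in $J$ if and only if $\cX(x)\in\mathcal D_{G^x_x}$ for all $x\in\Gu$.
\item If $G$ is ample with Steinberg algebra $\C G$, then $J\cap\C G$ is dense in $J\cap\cg$.
\end{enumerate}
\end{thm}

In (i) the isotropy groups are countable and amenable.

\subsection{Weak containment}
Write $C^*_\pi(\Gamma)$ for the $C^*$-algebra generated by $\pi(\Gamma)$, and $\pi\prec\rho$ if $\|\pi(b)\|\le\|\rho(b)\|$ for all $b\in\C[\Gamma]$. We allow $\rho=0$. Let $H\le\Gamma$. We use the following facts (see \cite[Appendix F]{BHV} and \cite[2.10.2]{Dix}).
\begin{enumerate}[label=(W\arabic*)]
\item Weak containment can be tested on finitely generated subgroups, and is preserved by restriction and induction.
\item If $\Gamma$ is amenable, then $\pi\prec\Ind_H^\Gamma(\pi|_H)$.
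\item If $\sigma\prec\rho|_H$, there is $\kappa\prec\rho$ such that $\kappa|_H$ contains $\sigma$ on a subspace that generates $\kappa$.
\item Let $\Gamma$ be amenable. Suppose that, for each positive $x\in C^*(H)$ with $\pi(x)\ne0$, some state of $C^*_\rho(\Gamma)$ is non-zero at $\rho(x)$ and zero on $\rho(\Gamma\setminus H)$. Then $\pi\prec\rho$.
\end{enumerate}
For (W4), the GNS representation of such a state is induced from that of its restriction to $H$. The latter representations together weakly contain $\pi|_H$, so (W2) applies.

The next lemma adapts the usual F{\o}lner proof of weak containment.

\begin{lem}\label{lem:Folner}
Let $\sigma$ be a representation of a countable amenable group $\Gamma$ on $\cH$, and let $\cX\subseteq\Sub(\Gamma)$. Let $\cR\cong M_m(\C)$ be a unital $^*$-subalgebra of $B(\cH)$, normalised by $\sigma(\Gamma)$, with $\cR\cap\sigma(\Gamma)'=\C1$. Suppose that for every finite $F\subseteq\Gamma$ there are $X_1,\dots,X_n\in\cX$ and positive operators $E_1,\dots,E_n$ such that
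\begin{enumerate}[label=(\roman*)]
\item $q\coloneqq\sum_iE_i$ is a non-zero projection in $\cR$;
\item $\sigma(x)E_i=E_i$ for all $x\in X_i\cap F$.
\end{enumerate}
Then $\sigma\prec\lambda_\cX$.
\end{lem}

\begin{proof}
Take finite sets $K\ni e$ and $\Phi\neq\emptyset$, and apply the hypothesis to $F=(K\Phi)^{-1}K\Phi$. For $\Psi=g\Phi$ with $g\in K$, define $V_\Psi\colon\cH\to\bigoplus_i\ell^2(\Gamma/X_i)\otimes\cH$ by
\[
V_\Psi\xi\coloneqq\sum_i\sum_{c\in\Gamma/X_i}\Big(\frac{|\Psi\cap c|}{|\Psi|}\Big)^{1/2}\delta_c\otimes E_i^{1/2}\sigma(s_c^{-1})\xi,\qquad s_c\in c\cap K\Phi .
\]
By (ii), the choice of $s_c$ is irrelevant. Let $\Lambda\coloneqq\bigoplus_i\lambda_{\Gamma/X_i}\otimes1$. Using $|\sqrt a-\sqrt b|^2\le|a-b|$, and turning the sums over cosets into sums over their elements, we obtain
\begin{equation}\label{eq:V}
\Lambda(g)V_\Phi=V_{g\Phi}\,\sigma(g),\qquad \|V_{g\Phi}-V_\Phi\|^2\le\frac{|g\Phi\,\triangle\,\Phi|}{|\Phi|}\qquad(g\in K).
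\end{equation}
Similarly, $V_\Phi^*V_\Phi=|\Phi|^{-1}\sum_{s\in\Phi}\sigma(s)q\sigma(s)^*$. This is a positive contraction in $\cR$ of normalised trace at least $1/m$.

Let $K$ increase to $\Gamma$ while $\Phi$ runs through a F{\o}lner sequence. Along a subsequence, $V_\Phi^*V_\Phi$ converges to an element of $\cR\cap\sigma(\Gamma)'$, hence to a scalar $a\ge1/m$. By \eqref{eq:V}, $V_\Phi^*\Lambda(b)V_\Phi\to a\sigma(b)$ for $b\in\C[\Gamma]$. Therefore $a\|\sigma(b)\|\le a\|\lambda_\cX(b)\|$.
\end{proof}

\subsection{Annihilators}
For an $H$-set $O$, put $\Ann_H(O)\coloneqq\C[H]\cap\ker\lambda_O$. For $H\le\Gamma$ and an $H$-invariant set $\cY\subseteq\Sub(\Gamma)$, put
\[
\Ann_H(\cY)\coloneqq\{b\in\C[H]\colon \lambda_{\Gamma/Y}(b)\delta_Y=0\text{ for all }Y\in\cY\}.
\]
This is the $^*$-ideal $\bigcap_{Y\in\cY}\Ann_H(H/(H\cap Y))$. For fixed $b$, the condition $\lambda_{\Gamma/Y}(b)\delta_Y=0$ is clopen in $Y$. Hence $\cY$ and its closure have the same annihilator.

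A \emph{support} of a representation $\sigma$ of $H$ is a closed $H$-invariant set $\cY$ such that $\sigma$ vanishes on $\Ann_H(\cY)$. The vectors annihilated by a $^*$-ideal of $\C[H]$ form the range of a central projection of $\sigma(H)''$. So a factor representation is either zero or non-degenerate on each $^*$-ideal.

\begin{lem}\label{lem:orbit}
Let $H\le\Gamma$ be countable groups and $\sigma$ a factor representation of $H$. Every support of $\sigma$ contains a minimal support, and every minimal support has a dense $H$-orbit.
\end{lem}

\begin{proof}
If $b$ annihilates the intersection of a chain of supports, then by compactness it annihilates one of them. So Zorn's lemma gives a minimal support $\cY$, and $\cY\ne\emptyset$. Suppose $\cY=\cY_1\cup\cY_2$ with $\cY_1,\cY_2$ closed and invariant. Then $\sigma$ vanishes on $\Ann_H(\cY_1)\Ann_H(\cY_2)$, hence on one of the two factors, so $\cY_1$ or $\cY_2$ equals $\cY$. Thus every non-empty open invariant subset of $\cY$ is dense. Baire's theorem gives a dense orbit.
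\end{proof}

The following lemma rests on the essential version of Maschke's theorem (see \cite{Pas}), whose short proof we include.

\begin{lem}\label{lem:index}
Let $Y\le H_1\le H$ with $[H:H_1]<\infty$. If a non-zero representation $\sigma$ of $H$ vanishes on $\Ann_H(H/Y)$, then $I\coloneqq\Ann_{H_1}(H_1/Y)$ annihilates a non-zero vector of $\sigma$.
\end{lem}

\begin{proof}
Let $h$ range over representatives of $H/H_1$. Then $\bigcap_h\C[H]Ih^{-1}\subseteq\Ann_H(H/Y)$. So a non-zero cyclic module $W=\sigma(\C[H])\xi$ is a subquotient of $\bigoplus_h\C[H]/\C[H]Ih^{-1}$. This direct sum is generated by vectors annihilated by $I$. Embed $W$ in a quotient $Q$ of it. After dividing by a submodule maximal among those meeting $W$ trivially, we may assume that $W$ is essential in $Q$, that is, it meets every non-zero submodule.

Let $N$ be the normal core of $H_1$. Choose a $\C[N]$-submodule $U\subseteq Q$ maximal subject to $U\cap W=0$. Then $W\oplus U$ is essential over $\C[N]$, and so is the finite intersection $D\coloneqq\bigcap_{g\in H}(W\oplus gU)$. Now $D$ is a $\C[H]$-module in which $W$ has a $\C[N]$-complement. Averaging a projection over $H/N$ gives a $\C[H]$-complement, which must be zero. Hence $W=D$ is essential over $\C[N]$.

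The vectors of $Q$ annihilated by $I$ form a non-zero $\C[N]$-submodule, so one of them is a non-zero vector of $W$.
\end{proof}

\section{Detecting weak containment on subgroups}\label{sec:detect}

Throughout this section $\pi$ and $\rho$ are representations of $\Gamma$ with $\pi\not\prec\rho$. A \emph{witness} is a pair $(H,\sigma)$ with $H\le\Gamma$, $\sigma\prec\pi|_H$ and $\sigma\not\prec\rho|_H$. A witness for $\sigma\not\prec\rho|_H$ is again a witness for $\pi\not\prec\rho$, so we may improve witnesses in stages.

\subsection{Two reductions}
The first reduction is a form of the Effros--Hahn argument of Sauvageot and Gootman--Rosenberg (\cite{Sau}, \cite{GR}).

\begin{lem}\label{lem:factor}
Let $\Gamma$ be countable and amenable, and $N\trianglelefteq\Gamma$. There is a witness $(H,\sigma)$ with $N\le H$ such that $\sigma|_N$ is a factor representation on a separable Hilbert space.
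\end{lem}

\begin{proof}
We may assume that $\pi$ is cyclic. Let $\pi|_N=\int_Z^\oplus\theta_z\,d\mu(z)$ be the central decomposition, on $\int^\oplus\cH_z\,d\mu(z)$. After removing a null set, the following hold. The $\theta_z$ are pairwise disjoint factor representations (\cite[8.4.1]{Dix}), $\Gamma$ acts non-singularly on $Z$, and $\pi$ is given by a cocycle of unitaries $\cH_z\to\cH_{gz}$.

The cocycle restricts to a representation $\sigma_z$ of the stabiliser $\Gamma_z\supseteq N$ that extends $\theta_z$, and $\theta_z\circ\Ad g^{-1}\cong\theta_{gz}$. Over the set of points fixed by $g$, the operator $\pi(g)$ acts fibrewise by $\sigma_z(g)$. So, for $b\in\mathbb Q(i)[\Gamma]$, we have $\|\sigma_z(b)\|\le\|\pi(b)\|$ for almost every $z$ fixed by the support of $b$. Hence $\sigma_z\prec\pi|_{\Gamma_z}$ almost everywhere.

The space of $\Ind_{\Gamma_z}^\Gamma\sigma_z$ is spanned by vectors $s\otimes v$, subject to $sh\otimes v=s\otimes\sigma_z(h)v$ for $h\in\Gamma_z$. For a non-empty finite set $\Psi\subseteq\Gamma$, put
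\[
(V_\Psi\xi)_z\coloneqq\sum_{c\in\Gamma/\Gamma_z}\Big(\frac{|\Psi\cap c|}{|\Psi|}\Big)^{1/2}s_c\otimes\big(\pi(s_c^{-1})\xi\big)_z,\qquad s_c\in c.
\]
This does not depend on the choice of $s_c$. The computation in Lemma \ref{lem:Folner} shows that the $V_\Psi$ are isometries satisfying \eqref{eq:V}, with $\pi$ in place of $\sigma$ and $\Lambda=\int^\oplus\Ind\sigma_z\,d\mu(z)$. Thus $\pi\prec\Lambda$. We can therefore fix $z$ with $\sigma_z\prec\pi|_{\Gamma_z}$ and $\Ind\sigma_z\not\prec\rho$.

Suppose $\sigma_z\prec\rho|_{\Gamma_z}$, and take $\kappa\prec\rho$ as in (W3). For $g\notin\Gamma_z$, the subspaces $\cH_z$ and $\kappa(g)\cH_z$ carry disjoint representations of $N$, so they are orthogonal. Then $\kappa\cong\Ind\sigma_z$, a contradiction. So $(\Gamma_z,\sigma_z)$ is a witness.
\end{proof}

The second reduction is an averaging argument in the spirit of Kleppner's condition for twisted group algebras \cite{Kle}.

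\begin{lem}\label{lem:nilp}
Let $\Gamma$ be amenable and $C\trianglelefteq\Gamma$. Suppose that $\pi|_C$ is a factor representation and that $\pi(C)$ is nilpotent of class at most two. Then there is a witness $(H,\pi|_H)$ such that $\pi(H\cap C)$ is finite modulo scalars.
\end{lem}

\begin{proof}
The centre of $\pi(C)$ consists of scalars, and it contains the commutators of $\pi(C)$. Let $Z\coloneqq\pi^{-1}(\T1)$. Let $\Lambda$ be the group of all $g\in\Gamma$ for which $\{\pi(cgc^{-1})\colon c\in C\}$ is finite. It contains $Z$ and is normalised by $C$.

We claim that $\pi|_\Lambda\not\prec\rho|_\Lambda$. Suppose otherwise, and take a positive $x\in C^*(\Lambda)$ with $\pi(x)\neq0$. The action of $C$ on $C^*_\pi(\Lambda)$ has finite orbits on generators, so its closure is a compact group of automorphisms. Averaging over this group gives a $C$-invariant state that is non-zero at $\pi(x)$. Regard it as a state of $C^*_\rho(\Lambda)$, extend it to $C^*_\rho(\Gamma)$, and average over the amenable group $C$. We obtain a $C$-invariant extension $\varphi$, viewed as a function on $\Gamma$, with GNS vector $\xi$. Since $\varphi(z)=\pi(z)\in\T$ for $z\in Z$, we have $\varphi(zg)=\pi(z)\varphi(g)$ for all $g\in\Gamma$.

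It follows that $\varphi(g)=0$ whenever two $C$-conjugates of $g$ are congruent modulo $Z$ but have different images under $\pi$. In particular $\varphi$ vanishes on $C\setminus Z$. Now let $g\notin\Lambda$. If the preceding observation does not apply, then $g$ has infinitely many $C$-conjugates $g_k$ that are distinct modulo $Z$. As $g_k^{-1}g_l\in C\setminus Z$ for $k\ne l$, the vectors $g_k\xi$ are orthonormal. All have inner product $\varphi(g)$ with $\xi$, so again $\varphi(g)=0$. Now (W4) gives $\pi\prec\rho$. This contradiction proves the claim.

Choose a finitely generated $H\le\Lambda$ with $\pi|_H\not\prec\rho|_H$. Then $\pi(H)$ centralises a finite-index subgroup of $\pi(C)$. For $h\in H\cap C$, the character $u\mapsto[\pi(h),u]$ of $\pi(C)$ is trivial on that subgroup, and it determines $\pi(h)$ up to a scalar. There are only finitely many such characters.
\end{proof}

\subsection{Witnesses of finite type}

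\begin{prp}\label{prp:fd}
If $\Gamma$ is virtually solvable, there is a witness $(H,\sigma)$ with $\sigma$ irreducible and finite-dimensional.
\end{prp}

\begin{proof}
By (W1) we may assume that $\Gamma$ is countable. Take normal subgroups $1=A_0\le\dots\le A_r$ of $\Gamma$ with abelian factors and $[\Gamma:A_r]<\infty$. We construct, by induction on $j$, a witness $(H,\sigma)$ with $\sigma(H\cap A_j)$ finite modulo scalars. The case $j=0$ is trivial.

Given such a witness for some $j<r$, put $P\coloneqq\sigma(H\cap A_j)$. Let $C$ consist of those $c\in H\cap A_{j+1}$ for which $\sigma(c)$ centralises $P$. Then $C\trianglelefteq H$. The automorphisms of $P$ that fix its scalars form a finite group, since those acting trivially on the finite group $P/(P\cap\T)$ embed in its character group. So $C$ has finite index in $H\cap A_{j+1}$. Also $\sigma([C,C])\subseteq P$, so $\sigma(C)$ is nilpotent of class at most two. The same holds for the image of $C$ in any representation weakly contained in $\sigma|_C$.

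Apply Lemma \ref{lem:factor} to $C$, and then Lemma \ref{lem:nilp}. This gives a witness $(H',\sigma')$ with $H'\le H$ and $\sigma'(H'\cap C)$ finite modulo scalars. Hence $\sigma'(H'\cap A_{j+1})$ is finite modulo scalars too.

For $j=r$, the whole group $\sigma(H)$ is finite modulo scalars. Then $\sigma$ is a direct sum of finite-dimensional irreducible representations, and one of these gives a witness.
\end{proof}

To obtain a relative version, we use a theorem of Connes \cite[Theorem 1.2.1]{Con75}. \emph{If $\alpha$ is an outer automorphism of a factor with separable predual and $\varepsilon>0$, then every non-zero projection dominates a non-zero projection $f$ with $\|f\alpha(f)\|\le\varepsilon$.} We use it in the way that outerness is used to control ideals of crossed products (compare \cite{Kis}).

\begin{thm}\label{thm:witness}
Let $\Gamma$ be countable and amenable, and let $N\trianglelefteq\Gamma$ with $\Gamma/N$ virtually solvable. There is a witness $(H,\sigma)$ with $N\le H$ such that $\sigma$ is a factor representation and $\sigma(N)'\cap\sigma(H)''\cong M_m(\C)$ for some $m$.
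\end{thm}

\begin{proof}
By Lemma \ref{lem:factor}, we may assume that $\theta\coloneqq\pi|_N$ generates a factor $\cM$ with separable predual. Put $\alpha_g\coloneqq\Ad\pi(g)|_\cM$. Say that a representation $\kappa$ of a subgroup $H\supseteq N$ has \emph{type $\theta$} if $\kappa|_N$ is quasi-equivalent to $\theta$. We then identify $\kappa(N)''$ with $\cM$, and $\kappa(g)$ implements $\alpha_g$. The class of $\theta$ is $\Gamma$-invariant, so (W3) gives:
\begin{equation}\label{eq:ext}
\text{if $\sigma\prec\rho|_H$ has type $\theta$, then $\sigma\subseteq\kappa|_H$ for some $\kappa\prec\rho$ of type $\theta$.}
\end{equation}

Let $\Gamma_0\coloneqq\{g\colon\alpha_g\text{ is inner}\}$. For $N\le H\le\Gamma_0$, define
\[
\tilde H\coloneqq\{(g,u)\in H\times U(\cM)\colon\alpha_g=\Ad u\}\big/\{(n,\theta(n))\colon n\in N\}.
\]
This is a central extension of $H/N$ by $\T$, so it is virtually solvable. A representation $\kappa$ of $H$ of type $\theta$ gives a representation $\kappa^\flat(g,u)\coloneqq u^*\kappa(g)$ of $\tilde H$ that commutes with $\cM$. In it, $z\in\T$ acts as $\bar z$. Conversely, a representation $\tau$ of $\tilde H$ with this central character gives a representation $\tau^\sharp(g)\coloneqq u\otimes\tau(g,u)$ of $H$ of type $\theta$. The map $\tau\mapsto\tau^\sharp$ preserves direct sums and weak containment.

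Since $\cM$ is a factor, multiplication is injective on the algebraic tensor product $\cM\odot\cM'$. Since $C^*_{\kappa^\flat}(\tilde H)$ is nuclear, it follows that
\begin{equation}\label{eq:tensor}
C^*\big(\cM,\kappa(H)\big)\cong\cM\otimes_{\min}C^*_{\kappa^\flat}(\tilde H).
\end{equation}
In particular, $\kappa$ and $(\kappa^\flat)^\sharp$ are weakly equivalent.

\emph{Step 1: $\pi|_{\Gamma_0}\not\prec\rho|_{\Gamma_0}$.} Otherwise, \eqref{eq:ext} gives $\kappa\prec\rho$ of type $\theta$ with $\pi|_{\Gamma_0}\subseteq\kappa|_{\Gamma_0}$. Let $x\in C^*(\Gamma_0)$ be positive with $\pi(x)\ne0$. Using \eqref{eq:tensor} for $H=\Gamma_0$, choose a state $\beta$ of the second tensor factor with $(\mathrm{id}\otimes\beta)(\kappa(x))\neq0$. This positive element of $\cM$ dominates $af_0$ for some $a>0$ and some non-zero projection $f_0$.

By Connes' theorem there are non-zero projections $f_0\ge f_1\ge\cdots$ in $\cM$ with $\|f_k\alpha_g(f_k)\|\to0$ for every $g\notin\Gamma_0$. Take a state $\omega$ of $\cM$ with $\omega(f_k)=1$ for all $k$. Extend $\omega\otimes\beta$ to a state $\varphi$ of $C^*(\cM,\kappa(\Gamma))$. Then $\varphi(\kappa(x))\ge a$, while for $g\notin\Gamma_0$,
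\[
|\varphi(\kappa(g))|=|\varphi(f_k\kappa(g)f_k)|\le\|f_k\alpha_g(f_k)\|\longrightarrow0.
\]
So $\pi\prec\rho$ by (W4), a contradiction.

\emph{Step 2.} We may now assume that $\Gamma=\Gamma_0$. Let $\tau_\rho$ be the direct sum of the $\kappa^\flat$, over all classes of cyclic $\kappa\prec\rho$ of type $\theta$. Then $\tau_\rho^\sharp\prec\rho$, so $\pi^\flat\not\prec\tau_\rho$. Proposition \ref{prp:fd} gives a witness for this in which the representation $\tau$ is irreducible of finite dimension $m$. As $\T$ acts by scalars, we may enlarge the subgroup to contain $\T$. It is then $\tilde H$ for some $H\supseteq N$.

Put $\sigma\coloneqq\tau^\sharp$. Then $\sigma\prec\pi|_H$, $\sigma(N)''=\cM\otimes1$ and $\sigma(H)''=\cM\otimes M_m(\C)$. If $\sigma\prec\rho|_H$, then \eqref{eq:ext} gives $1\otimes\tau=\sigma^\flat\subseteq\kappa^\flat|_{\tilde H}\prec\tau_\rho|_{\tilde H}$, contrary to the choice of $\tau$. So $(H,\sigma)$ is the required witness.
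\end{proof}

\section{Groups with the Density Property}\label{sec:density}

\subsection{Representations of finite type}
In this subsection, $\Gamma$ is countable, $L\trianglelefteq\Gamma$ is locally finite and $\Gamma/L$ is virtually solvable. A bar denotes the image in $\Gamma/L$. We fix a factor representation $\sigma$ of $\Gamma$ with
\[
\cR\coloneqq\sigma(L)'\cap\sigma(\Gamma)''\cong M_m(\C),
\]
and a support $\cX$ of $\sigma$. Our aim is to prove that $\sigma\prec\lambda_\cX$.

If $L\le H\le\Gamma$, then the centre of $\sigma(H)''$ lies in $\cR$. Each of its minimal projections $q$ cuts out a factor representation $\sigma_q$ of $H$. The main step is to find such an $H$ that has an orbit on which $L$ is transitive, while keeping the relevant elements of a given finite set.

\begin{prp}\label{prp:reduce}
Let $F\subseteq\Gamma$ be finite. There exist a subgroup $H\supseteq L$, a minimal central projection $q\in\sigma(H)''$, a subgroup $X\in\cX$ and an element $t\in\Gamma$ such that:
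\begin{enumerate}[label=(\roman*)]
\item $\bar H$ is finitely generated and $\bar H\subseteq\bar X$;
\item $tFt^{-1}\cap LX\subseteq H$;
\item the closure of the $H$-orbit of $X$ is a minimal support of $\sigma_q$.
\end{enumerate}
\end{prp}

\begin{proof}
Fix normal subgroups $1=A_0\le\dots\le A_r=\bar\Gamma$ with each factor abelian or finite. For a finite set $S\subseteq\bar\Gamma$, let $H_S$ be the preimage of $\langle S\rangle$ in $\Gamma$, and let $n_j(S)$ be the cardinality of the image of $S$ in $\bar\Gamma/A_j$. Call $S$ \emph{admissible} if there are a closed $H_S$-invariant set $\cY\subseteq\cX$ and a finite set $T\subseteq\bar\Gamma$ such that:
\begin{enumerate}[label=(\alph*)]
\item $\Ann_{H_S}(\cY)$ annihilates a non-zero vector of $\sigma$;
\item each $Y\in\cY$ satisfies $t\bar Ft^{-1}\cap\bar Y\subseteq S$ for some $t\in T$.
\end{enumerate}
Condition (a) persists when $H_S$ is replaced by a subgroup. Condition (b) need only be checked on a dense subset of $\cY$, because $\{Y\colon s\in\bar Y\}$ is open for each $s\in\bar\Gamma$.

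The set $\bar F$ is admissible, with $\cY=\cX$ and $T=\{e\}$. Choose an admissible $S$ for which
\[
\big(n_r(S),n_{r-1}(S),\dots,n_0(S)\big)
\]
is lexicographically least. In particular, no proper subset of $S$ is admissible. Put $H\coloneqq H_S$. By (a), $\cY$ is a support of some $\sigma_q$. By Lemma \ref{lem:orbit}, we may shrink $\cY$ to a minimal support of $\sigma_q$ in which some $X$ has dense $H$-orbit. It remains to show that $O\coloneqq\bar H/(\bar H\cap\bar X)$ is a single point, since (ii) then follows from (b).

For $h\in H$ and $Y=hXh^{-1}$, the group $\bar H\cap\bar Y$ is the stabiliser of the point of $O$ represented by $h$. So every $s\in S$ has a fixed point in $O$, as otherwise $S\setminus\{s\}$ would be admissible.

\emph{Step 1: $O$ has no finite quotient with more than one point.} Suppose that $H_1$ is a proper finite-index subgroup of $H$ containing $L(H\cap X)$. Let $\cY_1$ be the closure of the $H_1$-orbit of $X$. By Lemma \ref{lem:index}, $\Ann_{H_1}(\cY_1)$ annihilates a non-zero vector. For each $H_1$-conjugate $Y$ of $X$, we have $S\cap\bar Y\subseteq\bar H_1$. Hence $S\cap\bar H_1$ is admissible, using $\cY_1$ and $T$. It is a proper subset of $S$ because $S$ generates $\bar H$. This is a contradiction.

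\emph{Step 2: an affine quotient.} Suppose $|O|>1$. Put $B_j\coloneqq A_j\cap\bar H$, and let $j\ge1$ be least such that $B_j$ is transitive on $O$. The set $P$ of $B_{j-1}$-orbits has more than one point, so it is infinite by Step 1. Hence $B_j/B_{j-1}$ is infinite, and therefore abelian. Its image $M$ in the permutation group of $P$ is simply transitive and is normalised by $\bar H$. We write $M$ additively.

The fixed set of $s\in S$ in $P$ is a coset $p_s+M^s$, where $M^s\le M$ is the subgroup centralised by $s$. Let
\[
S'\coloneqq\{s\in S\colon[M:M^s]<\infty\}.
\]
For $s\in S'$ the group $(s-1)M$ is finite, and $s$ moves each point of $P$ by an element of it. If $S'=S$, then $\bar H$ would preserve each orbit of the finite group $\sum_{s\in S}(s-1)M$. This is impossible, as $P$ is infinite and $\bar H$ is transitive. So $S'\neq S$. Since $M^s$ depends only on the class of $s\in S$ modulo $A_j$, we even have
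\begin{equation}\label{eq:drop}
n_j(S')<n_j(S).
\end{equation}

\emph{Step 3: replacing $S$ by conjugates of $S'$.} Let $Z\coloneqq\bigcup_{s\in S\setminus S'}(p_s+M^s)$ and $n\coloneqq|S\setminus S'|$. By Neumann's lemma \cite{Neu}, a group is not a finite union of cosets of subgroups of infinite index. So we can choose successively $a_0,\dots,a_n\in B_j$ whose images in $M$ are pairwise incongruent modulo each $M^s$, $s\in S\setminus S'$. By the pigeonhole principle, every $p\in P$ satisfies $a_k^{-1}p\notin Z$ for some $k$. Put
\[
S''\coloneqq\bigcup_{k=0}^na_kS'a_k^{-1}\subseteq\bar H.
\]
Let $Y=hXh^{-1}$ with $h\in H$, and let $p\in P$ be the point represented by $h$. Choose $k$ with $a_k^{-1}p\notin Z$. The elements of $S\cap a_k^{-1}\bar Ya_k$ fix $a_k^{-1}p$, so they lie in $S'$. Now $a_k^{-1}\bar Ya_k$ is the image of a member of $\cY$, so (b) gives $t\in T$ with $t\bar Ft^{-1}\cap a_k^{-1}\bar Ya_k\subseteq S'$. Thus
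\[
(a_kt)\bar F(a_kt)^{-1}\cap\bar Y\subseteq S''.
\]
So $S''$ is admissible, using $\cY$ and $\bigcup_ka_kT$. Since $a_k\in A_j$, we have $n_i(S'')=n_i(S')\le n_i(S)$ for all $i\ge j$. By \eqref{eq:drop}, this contradicts the choice of $S$.
\end{proof}

\begin{lem}\label{lem:base}
In the situation of Proposition \ref{prp:reduce}, $\sigma_q\prec\lambda_{H/(H\cap X)}$.
\end{lem}

\begin{proof}
Write $\rho\coloneqq\lambda_{H/(H\cap X)}$, and let $\cY$ be the closure of the $H$-orbit of $X$. By (i), the set $U\coloneqq\{Y\in\cY\colon\bar H\subseteq\bar Y\}$ is open, invariant and non-empty. By (iii), $\sigma_q$ is non-zero, hence non-degenerate, on $I\coloneqq\Ann_H(\cY\setminus U)$.

Let $b\in I$ be self-adjoint. The set of $Y\in\cY$ with $\lambda_{\Gamma/Y}(b)\delta_Y\ne0$ is a compact subset of $U$. For each such $Y$, the support of $b$ lies in $LY$. By compactness and local finiteness, there is one finite subgroup $L_0\le L$ such that the support of $b$ lies in $L_0Y$ for all these $Y$. Thus $\rho(b)$ is block diagonal with respect to the $L_0$-orbits. The blocks have size at most $|L_0|$, and their entries are sums of subfamilies of the coefficients of $b$. Only finitely many matrices occur, so $\rho(b)$ has finite spectrum.

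If $p$ is the minimal polynomial of $\rho(b)$, then $p(b)\in\Ann_H(\cY)$, so $p(\sigma_q(b))=0$. Hence $\|\sigma_q(b)\|\le\|\rho(b)\|$. By the $C^*$-identity this inequality holds for all $b\in I$. So $\sigma_q$ defines a non-degenerate representation of the ideal $\overline{\rho(I)}$ of $C^*_\rho(H)$. Its canonical extension to $C^*_\rho(H)$ sends $\rho(h)$ to $\sigma_q(h)$ for $h\in H$.
\end{proof}

\begin{prp}\label{prp:finitetype}
We have $\sigma\prec\lambda_\cX$.
\end{prp}

\begin{proof}
We verify the hypothesis of Lemma \ref{lem:Folner}. Given $F$, take $H,q,X,t$ from Proposition \ref{prp:reduce}. Put $F'\coloneqq tFt^{-1}$ and $O\coloneqq H/(H\cap X)$. For $o=h(H\cap X)$, let $X_o\coloneqq hXh^{-1}$. Then $LX_o=LX$ by (i), so $X_o\cap F'\subseteq H$ by (ii).

Partition $O$ into finitely many sets $O_i$ according to the value of $X_o\cap F'$. Choose $o_i\in O_i$, put $X_i\coloneqq X_{o_i}$, and let $P_i$ be the projection onto $\ell^2(O_i)$. Each $x\in X_i\cap F'$ lies in $H$ and fixes $O_i$ pointwise, so $\lambda_O(x)P_i=P_i$.

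By Lemma \ref{lem:base} and Arveson's extension theorem, there is a unital completely positive map $\Theta\colon B(\ell^2(O))\to B(q\cH)$ with $\Theta(\lambda_O(h))=\sigma_q(h)$, where $\cH$ is the space of $\sigma$. The unitaries $\lambda_O(h)$ lie in its multiplicative domain. So the positive operators $E_i\coloneqq\Theta(P_i)q$ sum to $q\in\cR$, and $\sigma(x)E_i=E_i$ for $x\in X_i\cap F'$. The subgroups $t^{-1}X_it$ and the operators $\sigma(t)^*E_i\sigma(t)$ are then as required for $F$.
\end{proof}

\subsection{Applications}

\begin{thm}\label{thm:main}
Let $\Gamma\in\cS$ act on $\Omega$. Then $\Ann_\Gamma(\Omega)$ is dense in $\ker\lambda_\Omega\subseteq C^*(\Gamma)$. In particular, $\Gamma$ has the Density Property.
\end{thm}

\begin{proof}
It suffices to show that $\pi\prec\lambda_\Omega$ whenever $\pi$ vanishes on $\Ann_\Gamma(\Omega)$. Suppose not. By (W1) we may assume that $\Gamma$ is finitely generated, so that it has a locally finite normal subgroup $L$ with virtually solvable quotient. Theorem \ref{thm:witness}, with $N=L$, gives a witness $(H,\sigma)$.

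Let $\cX\subseteq\Sub(H)$ be the closure of the set of stabilisers of points of $\Omega$. Since $\sigma\prec\pi|_H$, the representation $\sigma$ vanishes on $\Ann_H(\Omega)=\Ann_H(\cX)$. Proposition \ref{prp:finitetype}, applied to $H$, gives $\sigma\prec\lambda_\cX$. Passing to limits of subgroups does not change the weak equivalence class (\cite[Proposition 3.3]{BK}), so $\lambda_\cX\prec\lambda_\Omega|_H$. This contradicts the definition of a witness.

For the last assertion, take $\Omega=\bigsqcup_{X\in\cX}\Gamma/X$ for a given closed invariant set $\cX\subseteq\Sub(\Gamma)$.
\end{proof}

\begin{thm}\label{thm:pairs}
Let $\Gamma$ be countable and amenable, and let $\cX\subseteq\Sub(\Gamma)$ be closed and invariant. If every inclusion-minimal $X\in\cX$ satisfies (I) or (II) of Theorem \ref{B} in $\Gamma$, then $\cX\in\mathcal D_\Gamma$.
\end{thm}

\begin{proof}
Let $\pi$ be irreducible with support $\cX$. We must show that $\pi\prec\lambda_\cX$. By Lemma \ref{lem:orbit}, $\pi$ vanishes on $\Ann_\Gamma(\Gamma/X)$ for some $X\in\cX$. Replacing $X$ by a smaller subgroup can only shrink this ideal. Every member of $\cX$ contains a minimal one (\cite[Theorem 4.7]{GH}), so we may take $X$ minimal.

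(I) Let $N$ be the normal closure and $X_0$ the normal core of $X$. Then $\pi$ is trivial on $X_0$. Theorem \ref{thm:main} for $N/X_0$ gives $\pi|_N\prec\lambda_{\Gamma/X}|_N$. The $N$-orbits in $\Gamma/X$ have the form $N/gXg^{-1}$, so the representation induced from $\lambda_{\Gamma/X}|_N$ is a multiple of $\lambda_{\Gamma/X}$. Now apply (W2).

(II) The normaliser $H_1$ of $X$ has finite index. By Lemma \ref{lem:index}, the $X$-fixed vectors of $\pi$ form a non-zero representation $\pi_1$ of the amenable group $H_1/X$. By Frobenius reciprocity, $\pi\subseteq\Ind_{H_1}^\Gamma\pi_1\prec\Ind_{H_1}^\Gamma\lambda_{H_1/X}=\lambda_{\Gamma/X}$.
\end{proof}

\begin{cor}\label{cor:main}
Theorem \ref{B} and Corollary \ref{C} hold. If $G$ is moreover ample, then $J\cap\C G$ is dense in $J$ under the same hypotheses.
\end{cor}

\begin{proof}
Combine Theorems \ref{thm:GH} and \ref{thm:pairs}. If $G^x_x\in\cS$, then (I) holds for every $X\in\cX(x)$. A linear isotropy group of an amenable groupoid is amenable, and so belongs to $\cS$.
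\end{proof}

Condition (II) holds for normal subgroups and for subgroups of finite index. It also holds for all minimal members of $\cX$ whenever these are all finitely generated, since there are then only finitely many of them (\cite[Lemma 4.14]{GH}). This recovers the remaining cases of \cite[Corollary 4.17]{GH}.

\section{A non-amenable ample groupoid}\label{sec:example}

Let $\Gamma$ be the free group on $g_1,g_2,g_3$. The first lemma varies the classical path construction of permutation representations of free groups.

\begin{lem}\label{lem:free}
There is a countable $\Gamma$-set $\Omega$ such that:
\begin{enumerate}[label=(\roman*)]
\item every point is fixed by at least one of $g_1,g_2,g_3$;
\item each non-zero $b\in\C[\Gamma]$ satisfies $\lambda_\Omega(b)\delta_\omega\ne0$ for infinitely many $\omega$.
\end{enumerate}
\end{lem}

\begin{proof}
For a reduced word $w$ of length $\ell$, take a labelled path with vertices $0,\dots,\ell$ along which $w$ carries $0$ to $\ell$. Using new vertices, extend each maximal segment of $g_i$-edges to a bi-infinite $g_i$-line. Let $g_i$ translate these lines and fix all other vertices. This defines a $\Gamma$-set $\Omega_w$. Each vertex lies on at most two lines, so (i) holds.

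Apart from loops, the graph is a tree. Hence $w$ is the only element of length at most $\ell$ that carries $0$ to $\ell$. If $w$ has maximal length in the support of $b$, it follows that $\langle\lambda_{\Omega_w}(b)\delta_0,\delta_\ell\rangle=b(w)\ne0$. Let $\Omega$ be the disjoint union of countably infinitely many copies of each $\Omega_w$.
\end{proof}

We now use the groupoid of a self-similar action on an infinite alphabet, as in \cite{SS} and \cite{MS25}. Let $Z$ be the set of finite and infinite words over $\Omega$, and let $D(\alpha)$ be the set of words with prefix $\alpha$. The sets $D(\alpha)$ and their complements generate a compact, metrisable, totally disconnected topology. Every non-empty open set contains some $D(\alpha)$.

Let $\Gamma$ act on $Z$ by changing the first letter and fixing the empty word. Let $G$ be the groupoid of germs of the maps
\[
D(\beta)\to D(\alpha),\qquad\beta w\mapsto\alpha\,g(w)\qquad(\alpha,\beta\text{ finite words},\ g\in\Gamma),
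\]
and write $B(\alpha,g,\beta)$ for the compact open bisection given by this map. The indicator functions of these bisections span $\C G$. The groupoid $G$ is ample, second-countable and effective. It is minimal, since the orbit of $w$ contains every $\alpha w$. By Lemma \ref{lem:free}(ii), the isotropy group at a finite word is $\Gamma$. At an infinite word it is trivial or infinite cyclic.

\begin{thm}\label{thm:example}
For this groupoid, $J\cap\cg=\{0\}$ and $J\ne\{0\}$. Consequently, $\C G$ is simple and $C^*_r(G)$ is not.
\end{thm}

\begin{proof}
Let $f=\sum_jc_j1_{B(\alpha_j,h_j,\beta_j)}\in J\cap\C G$. Call a finite word $v$ \emph{deep} if it is not a prefix of any $\beta_j$. For such $v$, the restriction of $f$ to $s^{-1}(D(v))$ is a linear combination of indicator functions of the sets $B(\mu,e,v)$. These sets are open and pairwise disjoint, so the restriction is zero. Every infinite word $x$ has a deep prefix, so $f$ vanishes on $G_x$.

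Now let $v$ be any finite word. Restricted to $s^{-1}(D(v))$, the terms of $f$ with $\beta_j$ a prefix of $v$ add up to $\sum_{\mu,h}b_\mu(h)1_{B(\mu,h,v)}$ for certain $b_\mu\in\C[\Gamma]$. The other terms vanish on $G_v$. For all but finitely many $\omega\in\Omega$, the word $v\omega$ is deep, and then
\[
0=f|_{B(\mu\omega',e,v\omega)}=\langle\lambda_\Omega(b_\mu)\delta_\omega,\delta_{\omega'}\rangle\qquad\text{for all $\mu$ and all }\omega'\in\Omega.
\]
By Lemma \ref{lem:free}(ii), every $b_\mu$ is zero, so $f$ vanishes on $G_v$. Hence $J\cap\C G=\{0\}$, and $J\cap\cg=\{0\}$ by Theorem \ref{thm:GH}(ii).

Next, let $u_i\in\C G$ be the unitary implementing $g_i$, and put $\Delta\coloneqq\sum_{i=1}^3(1-u_i)^*(1-u_i)$. Let $\lambda_x$ be the regular representation of $C^*_r(G)$ on $\ell^2(G_x)$. Suppose that $x$ is infinite. The range of each $\gamma\in G_x$ lies in some $D(\omega)$, on which some $g_i$ is the identity. So $\gamma$ is moved by at most two of the permutations $\lambda_x(u_i)$. If $Q_i$ projects onto the span of the points moved by $\lambda_x(u_i)$, then
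\[
\lambda_x(\Delta)\le4(Q_1+Q_2+Q_3)\le8.
\]
When $x$ is the empty word, $\lambda_x$ contains the regular representation of $\Gamma$. There $\Delta$ has norm $6+2\sqrt5>8$, by \cite{Kes}. So $a\coloneqq(\Delta-8)_+$ is non-zero, while $\lambda_x(a)=0$ for every infinite word $x$. Thus $a$ vanishes on a dense subset of $G$, and $0\ne a\in J$.

Since $1\notin J$, the algebra $C^*_r(G)$ is not simple. The Steinberg algebra of a second-countable, minimal, effective ample groupoid is simple when it contains no non-zero singular function (\cite[Theorem 3.14]{CEPSS}). So $\C G$ is simple.
\end{proof}

\end{document}
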